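\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lbv}{[\![}
\newcommand{\rbv}{]\!]}
\newcommand{\bV}{{\bf V}}
\newcommand{\bL}{{\bf L}}
\newcommand{\BA}{{\bf BA}}
\newcommand{\can}{2^{\omega}}
\newcommand{\baire}{\omega^{\omega}}
\newcommand{\conc}{{}^\frown}
\newcommand{\lh}{{\rm lh}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\rest}{{\restriction}}
\newcommand{\mul}{\mu^{\rm Leb}}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
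\newcommand{\bbS}{{\mathbb S}}
\newcommand{\mbR}{{\mathbb R}}
\newcommand{\bqsc}{{\bbQ^{\rm sc}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\Exp}{{\bf E}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\name}[1]{\underset{\widetilde{\ }}{#1}}

\begin{document}

\title{What does one random real do to sweetness?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a complete Boolean algebra embeds completely into the composition of a sweet forcing notion with the random real forcing if and only if it is approximable. In particular, every $\sigma$--centered forcing notion has such an embedding. We also show that every iterably sweet forcing notion is absorbed by a forcing with scattered trees and a Cohen real. Finally, in the presence of generic objects for the scattered tree forcing, the Baire property of all sets together with a total extension of the Lebesgue measure requires an inaccessible cardinal, and one random real may destroy the Baire property of projective sets.
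\end{abstract}

\maketitle

\section{Introduction}
Shelah \cite{Sh:176} proved that the two halves of Solovay's theorem \cite{So70} differ in strength: an inaccessible cardinal is needed to make all sets of reals measurable, but not to give them the Baire property. The second result rests on a strengthening of $\sigma$--centeredness called {\em sweetness}, which survives amalgamations. Stern \cite{St85} found a topological version of this property, enjoyed also by the random real forcing, and Ros{\l}anowski and Shelah \cite{RoSh:672} isolated {\em iterable sweetness}, which allows a forcing notion to be inserted into Shelah's construction. In \cite{RoSh:856} they asked how much sweetness there is. They associated sweet forcing notions $\bbQ^\cT$ with certain families $\cT$ of trees, the first example being the forcing $\bqsc$ with scattered subtrees of $2^{<\omega}$. They also found that sweetness and measure do not mix well: a quotient over a random real may fail to be topologically sweet.

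In the present paper we determine how far their method reaches, and what exactly is obtained when a random real is added on top of a sweet forcing. In Section 2 we show that scattered trees account for all of iterable sweetness. Every iterably sweet forcing notion embeds into the product of the Cohen forcing with some $\bbQ^\cT$, where $\cT$ consists of scattered trees. If its topology is suitably definable, then $\bqsc$ itself will do (Corollary \ref{universal}).

Section 3 contains the main result, Theorem \ref{main}:
\begin{quote}
{\em the complete subalgebras of the compositions of a sweet forcing notion with the random real forcing are exactly the approximable complete Boolean algebras.}
\end{quote}
Approximability is a measure theoretic weakening of $\sigma$--centeredness studied by Talagrand \cite{Ta80b} and by M\"agerl and Namioka \cite{MN80}. Thus after one random real nothing is left of the difference between sweet and $\sigma$--centered forcing notions, which is the difference that makes Shelah's construction work.

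In the last section we turn this into a lower bound. Shelah's construction can be arranged to produce a $\bqsc$--generic filter over every model $\bL[a]$. An inaccessible cardinal is also unnecessary for Solovay's theorem that, consistently with ZF+DC, the Lebesgue measure extends to all sets of reals (see \cite{Sa69}). We show that the conjunction of the two conclusions has exactly the strength of an inaccessible cardinal (Theorem \ref{inacc}, Corollary \ref{equi}). We also show that a single random real destroys the Baire property of $\Sig^1_3$ sets in this version of Shelah's model (Corollary \ref{destroy}). We have not been able to decide whether the lower bound remains true without the $\bqsc$--generic filters; see Problem \ref{open}.

The closest relative of Theorem \ref{main} known to us is the theorem of Kamburelis \cite{Ka89} that a Boolean algebra carries a strictly positive finitely additive measure if and only if some measure algebra forces it to be $\sigma$--centered. The filters obtained there need not be generic, and the task of the sweet forcing is to make them so. The device of picking a random point from each of a sequence of finite sets is well known. It appears, for instance, in Bartoszy\'nski, Ros{\l}anowski and Shelah \cite{BRSh:490}, where also a $\sigma$--centered forcing is used to prepare a random extension. The lower bound uses the filter of Raisonnier \cite{Ra84} and predictors in the sense of Blass \cite{Bl94}. For earlier lower bounds combining regularity properties with generic objects for $\sigma$--centered forcing notions see Judah and Shelah \cite{JdSh89}.

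\subsection{Notation}
Unexplained terminology follows \cite{BaJu95}. As in \cite{RoSh:856}, $p\leq q$ means that {\em $q$ is the stronger condition}.

\begin{enumerate}
\item $\BA(\bbP)$ is the complete Boolean algebra of a forcing notion $\bbP$. For elements of a Boolean algebra $\bbA$, the word ``below'' refers to the Boolean order, and $\bbA^+=\bbA\setminus\{{\bf 0}\}$. Names carry a tilde.
\item $\bbC$ is the Cohen forcing, $\mbR$ is the random real forcing and $\mul$ is the Lebesgue measure on $\can$. In $\bbP*\name{\mbR}$ the second iterand is the random real forcing of $\bV^\bbP$.
\item A tree $T\subseteq\omega^{<\omega}$ is {\em normal\/} if it is nonempty, closed under initial segments and has no maximal nodes. Its set of branches is $[T]$. For a finite sequence $s$, $[s]$ is the corresponding basic open set.
\item For a countable compact metric space $C$, $\rk(C)$ is the least $\alpha$ such that the Cantor--Bendixson derivative $C^{(\alpha)}$ is empty. If $C\neq\emptyset$, then $\rk(C)=\beta+1$ for some $\beta$ and $C^{(\beta)}$ is finite. Its elements are the {\em top points\/} of $C$. A closed subset of $C$ containing no top point has smaller rank.
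\item Open sets and continuous functions of the ground model are reinterpreted in extensions by their codes.
\end{enumerate}

\subsection{Background on sweetness}
We will not need the original definition of sweetness \cite[Def.~7.2]{Sh:176}, only the fact that sweet forcing notions are $\sigma$--centered, and the following.

\begin{definition}[See {\cite[Def.~4.2.1]{RoSh:672}}]
\label{itersweet}
A {\em model of iterable sweetness\/} is a pair $(\bbQ,\cB)$, where $\cB$ is a countable basis of a topology on the forcing notion $\bbQ$ and
\begin{enumerate}
\item[(i)] the intersection of two members of $\cB$ is in $\cB$,
\item[(ii)] members of $\cB$ are directed and downward closed,
\item[(iii)] if $U\in\cB$ and a sequence of elements of $U$ converges to $q\in U$, then one element of $U$ is stronger than $q$ and all terms of the sequence.
\end{enumerate}
If there is such a $\cB$, then $\bbQ$ is {\em iterably sweet}.
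\end{definition}

\begin{definition}[See \cite{RoSh:856}]
A family $\cT$ of normal trees is {\em sw--closed\/} if it is closed under normal subtrees and finite unions, and $\bigcup_{n\leq\omega}T_n\in\cT$ whenever $T_n\in\cT$ (for $n\leq\omega$) and $T_n\cap\omega^{\leq n}=T_\omega\cap\omega^{\leq n}$ (for $n<\omega$). The forcing notion $\bbQ^\cT$ consists of the pairs $p=(N^p,T^p)\in\omega\times\cT$, ordered by
\[p\leq q\quad\Leftrightarrow\quad N^p\leq N^q\ \ \&\ \ T^p\subseteq T^q\ \ \&\ \ T^p\cap\omega^{N^p}=T^q\cap\omega^{N^p}.\]
We write $\bqsc$ for $\bbQ^\cT$ when $\cT$ is the family of all normal subtrees of $2^{<\omega}$ with countably many branches.
\end{definition}

\begin{proposition}[See \cite{RoSh:856}]
\label{swimsw}
If $\cT$ is an sw--closed family of finitely branching trees, then $\bbQ^\cT$ is both sweet and iterably sweet.
\end{proposition}

Let us say that $\bbP$ {\em absorbs\/} $\bbQ$ if, in $\bV^\bbP$, the ground model forcing notion $\bbQ$ is the union of countably many filters generic over $\bV$.

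\begin{remark}
\label{embed}
Suppose that $\bbP$ absorbs $\bbQ$, as witnessed by $\langle\name{H}_n:n<\omega\rangle$. After $\bbP$, choose an integer $\name{n}$ by the atomic forcing with $\aleph_0$ atoms. Then $\name{H}_{\name{n}}$ is generic over $\bV$ and contains any given $q\in\bbQ$ with a nonzero Boolean value, so it induces a complete embedding of $\BA(\bbQ)$. Multiplying $\bbC$ or $\mbR$ by this atomic forcing does not change its Boolean algebra. Hence, if $\bbP$ is of the form $\bbP'\times\bbC$ or $\bbP'*\name{\mbR}$, then $\BA(\bbQ)$ embeds completely into $\BA(\bbP)$.
\end{remark}

\section{Scattered trees and envelopes}
In this section we isolate the property of the generic object for a forcing with scattered trees that is used throughout the paper. It gives compact sets which eventually contain each old point, and which the old open covers cannot tell from countable compact sets.

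\begin{definition}
\label{envelope}
Let $X$ be a Polish space and $\emptyset\neq Y\subseteq X$, both in $\bV$. A sequence $\langle K_k:k<\omega\rangle$ of compact subsets of $X$, lying in an extension of $\bV$, is a {\em $Y$--envelope over $\bV$\/} if
\begin{enumerate}
\item[(E1)] every $y\in Y$ belongs to all but finitely many $K_k$, and
\item[(E2)] if $\cU\in\bV$ is a family of open sets such that, in $\bV$, every countable compact subset of $Y$ is included in a member of $\cU$, then each $K_k$ is included in a member of $\cU$.
\end{enumerate}
\end{definition}

\begin{remark}
\label{image}
If $\pi:X\longrightarrow X'$ is a continuous function in $\bV$ and $\langle K_k:k<\omega\rangle$ is a $Y$--envelope, then $\langle\pi[K_k]:k<\omega\rangle$ is a $\pi[Y]$--envelope. For (E2), take the preimages of the members of $\cU$.
\end{remark}

\begin{definition}
For $z\in\baire$ and $k<\omega$ define $(z)_k\in\baire$ by $(z)_k(i)=z(2^k(2i+1)-1)$. For a nonempty set $Y\subseteq\baire$, let $\cT(Y)$ be the family of all finitely branching normal trees $T$ such that $[T]$ is countable and
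\[(\forall z\in[T])(\forall k<\omega)\big((z)_k\in Y\big).\]
We put $\bbS(Y)=\bbQ^{\cT(Y)}$. In particular, $\bbS(\can)=\bqsc$.
\end{definition}

\begin{proposition}
\label{addenv}
The forcing notion $\bbS(Y)$ is sweet and iterably sweet. It adds a $Y$--envelope $\langle K_k:k<\omega\rangle$ such that, moreover,
\begin{enumerate}
\item[(E1$^+$)] every countable compact set $C\subseteq Y$ from $\bV$ is included in all but finitely many $K_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
The family $\cT(Y)$ is clearly closed under normal subtrees and finite unions. Let $T_n\in\cT(Y)$ agree with $T_\omega\in\cT(Y)$ up to level $n$, and let $T=\bigcup_{n\leq\omega}T_n$. Only $T_\omega$ and the $T_n$ with $n<m$ contribute to level $m$ of $T$, so this level is finite. If $z\in[T]$ and $z\rest m\notin T_\omega$, then $z$ is a branch of $\bigcup_{n<m}T_n$, and hence of one of the $T_n$. So $T\in\cT(Y)$, and \ref{swimsw} applies.

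Let $G\subseteq\bbS(Y)$ be generic and let $T_G=\bigcup\{T^p:p\in G\}$. For $p\in G$ the trees $T_G$ and $T^p$ agree up to level $N^p$. Thus $T_G$ is finitely branching and the sets
\[K_k=\{(z)_k:z\in[T_G]\}\]
are compact.

For (E1$^+$), let $(N,T)$ be a condition and fix $z\in[T]$. For $y\in C$ define $z_y$ by $(z_y)_k=(z)_k$ if $k<N$, and $(z_y)_k=y$ if $k\geq N$. Then $z_y\rest N=z\rest N$, and $\{z_y:y\in C\}$ is countable and compact. Adding the initial segments of all $z_y$ to $T$, we get a stronger condition which forces $C\subseteq K_k$ for all $k\geq N$.

For (E2), let a condition $(N,T)$, an integer $k$ and a family $\cU$ be given. The set $\{(z)_k:z\in[T]\}$ is a countable compact subset of $Y$, so it is included in some $O\in\cU$. By the compactness of $[T]$ there is $N'\geq N$ such that $(z)_k\in O$ whenever $z\rest N'\in T$. The condition $(N',T)$ forces $K_k\subseteq O$.
\end{proof}

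\begin{proposition}
\label{analytic}
The forcing notion $\bqsc$ adds a $Y$--envelope for every nonempty analytic subset $Y$ of a Polish space.
\end{proposition}

\begin{proof}
By \ref{image} we may assume $Y=\baire$. For $x\in\baire$ let $C_x\subseteq\can$ consist of the points
\[0^\omega,\qquad 1\,0^{x(0)}1\,0^{x(1)}1\ldots,\qquad 0^{n+1}1\conc u\conc 0^\omega\quad(n<\omega,\ u\in 2^{x(n)}).\]
This is a countable compact set. For a compact $K\subseteq\can$ put
\[\Theta(K)=\{x\in\baire:C_x\subseteq K\}.\]
The set $\Theta(K)$ is closed, and it is countable if $K$ is (look at the second point on the list). Also,
\begin{enumerate}
\item[$(*)$] if $K\cap[0^{n+1}1\conc u]=\emptyset$ and $x\in\Theta(K)$, then $x(n)<\lh(u)$.
\end{enumerate}
Hence $\Theta(K)$ is compact whenever $K$ is nowhere dense.

Let $\langle K_k:k<\omega\rangle$ be the $\can$--envelope given by \ref{addenv}. Applying (E2) to the families $\{\can\setminus[t]:s\trianglelefteq t\in2^{<\omega}\}$, for $s\in2^{<\omega}$, we see that each $K_k$ is nowhere dense. So the sets $\Theta(K_k)$ are compact, and by (E1$^+$) they satisfy (E1).

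To verify (E2) for them, let $\cU$ be as in (E2) for $\baire$. In $\bV$, let $\cU'$ be the family of all clopen $O\subseteq\can$ such that $\Theta(O)$ is included in a member of $\cU$. These inclusions are absolute, so it suffices to show that every countable compact $K\subseteq\can$ is included in a member of $\cU'$. Pick $W\in\cU$ with $\Theta(K)\subseteq W$, and clopen sets $O_m$ decreasing to $K$. Suppose that for each $m$ there is $x_m\in\Theta(O_m)\setminus W$. A basic clopen set disjoint from $K$ is disjoint from almost all $O_m$, so by $(*)$ the set $\{x_m(n):m<\omega\}$ is finite for every $n$. Therefore a subsequence of the $x_m$ converges to some $x\notin W$. But then $x\in\bigcap_m\Theta(O_m)=\Theta(K)\subseteq W$, a contradiction.
\end{proof}

For a model of iterable sweetness $(\bbQ,\cB)$ define $\chi:\bbQ\longrightarrow2^\cB$ by letting $\chi(q)(U)=1$ if and only if $q\in U$. Let $Y_\bbQ\subseteq(2^\cB)^\cB$ be the set of all sequences $\langle y_W:W\in\cB\rangle$ of elements of $\chi[\bbQ]$.

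\begin{theorem}
\label{represent}
Let $(\bbQ,\cB)\in\bV$ be a model of iterable sweetness. If $\bbP$ adds a $Y_\bbQ$--envelope, then $\bbP\times\bbC$ absorbs $\bbQ$.
\end{theorem}

\begin{proof}
Say that $p\in\bbQ$ {\em bounds\/} a set $C\subseteq2^\cB$ if $x(W)=1$ whenever $x\in C$ and $p\in W\in\cB$. Since members of $\cB$ are downward closed, a condition stronger than a bound of $C$ is a bound of $C$.

\begin{claim}
\label{bound}
In $\bV$, if $U\in\cB$ and $C\subseteq\chi[U]$ is countable and compact, then some $p\in U$ bounds $C$.
\end{claim}

\begin{proof}[Proof of the Claim]
We use induction on $\rk(C)$, for all $U$ at once. As $U$ is directed, we may split $C$ into finitely many clopen pieces and assume that it has a single top point $\chi(q)$, where $q\in U$. Let $U=U_0\supseteq U_1\supseteq\ldots$ be members of $\cB$ forming a neighbourhood basis at $q$. Choose clopen sets $O_0\supseteq O_1\supseteq\ldots$ in $2^\cB$ such that
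\[C\subseteq O_0,\qquad \bigcap_{n<\omega}O_n=\{\chi(q)\},\qquad O_n\subseteq\{x:x(U_n)=1\}.\]
The set $C\cap O_n\setminus O_{n+1}$ is a compact subset of $\chi[U_n]$ of smaller rank, so some $p_n\in U_n$ bounds it. The sequence $\langle p_n:n<\omega\rangle$ converges to $q$, and the condition given by \ref{itersweet}(iii) bounds $C$.
\end{proof}

Work in $\bV^\bbP$, with a $Y_\bbQ$--envelope $\langle K_k:k<\omega\rangle$. Call $W\in\cB$ a {\em $k$--continuation\/} of a sequence $\langle W_0,\ldots,W_j\rangle$ of nonempty members of $\cB$ if $W\neq\emptyset$ and $K_k$ is included in the clopen set
\[O_W=\big\{y\in(2^\cB)^\cB:(\forall i\leq j)\big(y_{W_i}(W_j)=1\ \Rightarrow\ y_{W_i}(W)=1\big)\big\}.\]

\begin{claim}
\label{continue}
For every $k$ and every dense set $D\subseteq\bbQ$ from $\bV$, the sequence $\langle W_0,\ldots,W_j\rangle$ has a $k$--continuation which meets $D$.
\end{claim}

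\begin{proof}[Proof of the Claim]
In $\bV$, let $C\subseteq Y_\bbQ$ be countable and compact. Then
\[\{y_{W_i}:y\in C,\ i\leq j,\ y_{W_i}(W_j)=1\}\]
is a countable compact subset of $\chi[W_j]$. By \ref{bound} it has a bound, and hence a bound $p\in D$. If $p\in W\in\cB$, then $C\subseteq O_W$. So (E2) applies to the family $\{O_W:W\in\cB,\ W\cap D\neq\emptyset\}$.
\end{proof}

For $k_0<\omega$ and a nonempty $W_0\in\cB$, let $S(k_0,W_0)$ be the tree of all sequences $\langle W_0,\ldots,W_j\rangle$ in which each $W_{i+1}$ is a $(k_0+i)$--continuation of $\langle W_0,\ldots,W_i\rangle$. These are countably many countable trees without maximal nodes, so a Cohen real gives each of them a branch generic over $\bV^\bbP$. With such a branch $\langle W_j:j<\omega\rangle$ associate the set
\[H=\{q\in\bbQ:q\in W_j\mbox{ for all but finitely many }j\}.\]
It is downward closed and its elements are pairwise compatible. So it is a generic filter over $\bV$ provided that it meets every dense set $D\in\bV$.

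In $\bV$, choose $q_W\in\bbQ$ (for $W\in\cB$) so that $q_W\in W\cap D$ whenever this set is nonempty, and let $y=\langle\chi(q_W):W\in\cB\rangle\in Y_\bbQ$. By (E1), \ref{continue} and the genericity of the branch, there is $j$ such that $W_j\cap D\neq\emptyset$ and $y\in K_k$ for all $k\geq k_0+j$. By the definition of a continuation and induction on $\ell\geq j$ we get $q_{W_j}\in W_\ell$. Thus $q_{W_j}\in H\cap D$.

Finally, let $q\in\bbQ$. Let $y$ be the constant sequence with value $\chi(q)$, and choose $k_0$ and $W_0$ so that $q\in W_0$ and $y\in K_k$ for all $k\geq k_0$. The same induction shows that $q$ belongs to the filter obtained from $S(k_0,W_0)$.
\end{proof}

\begin{corollary}
\label{universal}
Let $(\bbQ,\cB)$ be a model of iterable sweetness.
\begin{enumerate}
\item For some $Y\subseteq\can$, $\BA(\bbQ)$ embeds completely into $\BA(\bbS(Y)\times\bbC)$.
\item If $\bbQ$ is an analytic subset of a Polish space and the members of $\cB$ are relatively Borel in $\bbQ$, then $\BA(\bbQ)$ embeds completely into $\BA(\bqsc\times\bbC)$.
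\end{enumerate}
\end{corollary}

\begin{proof}
The space $(2^\cB)^\cB$ is a continuous image of $\can$; for (1) let $Y$ be the preimage of $Y_\bbQ$ and use \ref{addenv} and \ref{image}. In (2) the function $\chi$ is Borel, so $Y_\bbQ$ is analytic and \ref{analytic} applies. In both cases we finish by \ref{represent} and \ref{embed}.
\end{proof}

\section{Adding one random real}
Now we replace the Cohen real of \ref{represent} by a random one. The only use of sweetness in that proof was the passage from finite sets to countable compact sets in \ref{bound}. Once the next step may be chosen at random, convexity takes over this role.

\begin{definition}
A Boolean algebra $\bbA$ is {\em approximable\/} if there are finitely additive probability measures $m_n$ (for $n<\omega$) on $\bbA$ such that $\sup_n m_n(a)=1$ for every $a\in\bbA^+$.
\end{definition}

One usually demands only $\sup_n m_n(a)>\frac12$; this defines the same class (see \cite{MN80}, \cite{Ta80b}, \cite{DP08}). Every $\sigma$--centered algebra is approximable, by two--valued measures, and so is the random algebra. Subalgebras of approximable algebras are approximable.

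We will use the following classical fact. It follows from Mazur's theorem, as a bounded pointwise null sequence of continuous functions on a compact space is weakly null.

\begin{lemma}
\label{mazur}
Let $C$ be a compact metric space and let $f_j:C\longrightarrow[0,2]$ be continuous functions converging pointwise to $0$. Then for every $\varepsilon>0$ some finite convex combination of the $f_j$ is smaller than $\varepsilon$ everywhere on $C$.
\end{lemma}

\begin{theorem}
\label{main}
For a complete Boolean algebra $\bbA$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\bbA$ is approximable.
\item[(b)] For some $Y\subseteq\can$, the composition $\bbS(Y)*\name{\mbR}$ absorbs $\bbA^+$.
\item[(c)] $\bbA$ embeds completely into $\BA(\bbP*\name{\mbR})$ for some forcing notion $\bbP$ which is sweet and iterably sweet.
\item[(d)] $\bbA$ embeds completely into $\BA(\bbP*\name{\mbR})$ for some $\sigma$--centered $\bbP$.
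\end{enumerate}
\end{theorem}

\begin{proof}
The implication (b) $\Rightarrow$ (c) follows from \ref{addenv} and \ref{embed}, and (c) $\Rightarrow$ (d) is immediate.
\medskip

\noindent (d) $\Rightarrow$ (a)\quad It is enough to show that $\BA(\bbP*\name{\mbR})$ is approximable. Identify each element $a$ of this algebra with a $\bbP$--name $\name{a}$ for an element of the random algebra. Fix countably many ultrafilters covering $\BA(\bbP)^+$. For one of them, $\Phi$, and a nonempty clopen set $E\subseteq\can$ let
\[m_{\Phi,E}(a)=\sup\big\{t\mbox{ rational}:\lbv\mul(\name{a}\cap E)\geq t\cdot\mul(E)\rbv\in\Phi\big\}.\]
This is the limit along $\Phi$ of the relative measure of $\name{a}$ in $E$, so $m_{\Phi,E}$ is a finitely additive probability measure. Let $a\neq{\bf 0}$ and let $t<1$ be rational. By the Lebesgue density theorem there are $E$ and $p\in\bbP$ such that $p$ forces $\mul(\name{a}\cap E)\geq t\cdot\mul(E)$. If $p\in\Phi$, then $m_{\Phi,E}(a)\geq t$.
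\medskip

\noindent (a) $\Rightarrow$ (b)\quad Let $\langle m_n:n<\omega\rangle$ witness that $\bbA$ is approximable. For a maximal antichain $\cA\subseteq\bbA^+$ and $n<\omega$, choose $a^\cA_n\in\cA$ of the largest $m_n$--measure. (There is one, as $\sum_{a\in\cA}m_n(a)\leq1$.) Define $y^\cA\in[0,1]^{\omega\times\omega}$ by
\[y^\cA(n,\ell)=m_\ell(a^\cA_n),\]
and let $Z$ be the set of all $y^\cA$. For $n<\omega$, a finitely supported probability distribution $w$ on $\omega$ and $y\in[0,1]^{\omega\times\omega}$ put
\[\Delta_n(w,y)=\max\Big\{0,\ y(n,n)-\sum_\ell w(\ell)y(n,\ell)\Big\}+\Big(1-\sum_\ell w(\ell)y(\ell,\ell)\Big).\]
Both summands lie in $[0,1]$, and $\Delta_n$ is continuous in $y$ and convex in $w$. Think of passing from $m_n$ to $m_\ell$ with probability $w(\ell)$. The first summand is small if, on average, $a^\cA_n$ loses little measure. The second is small if $m_\ell$ is likely to be concentrated on one element of $\cA$.

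\begin{claim}
\label{step}
In $\bV$, if $C\subseteq Z$ is countable and compact, $n<\omega$ and $\varepsilon>0$, then there is $w$ such that $\Delta_n(w,y)<\varepsilon$ for all $y\in C$.
\end{claim}

\begin{proof}[Proof of the Claim]
First let $C=\{y^{\cA_0},\ldots,y^{\cA_r}\}$ be finite, and put $\delta=\varepsilon/3$. Let $E$ be the set of atoms of the finite subalgebra generated by $a^{\cA_0}_n,\ldots,a^{\cA_r}_n$. For $e\in E$ choose a nonzero $e'$ which is below $e$ and below a member of each $\cA_i$. Then choose $\ell_e$ with $m_{\ell_e}(e')>1-\delta$. Let
\[w(\ell)=\sum\{m_n(e):e\in E,\ \ell_e=\ell\}.\]
Fix $i\leq r$ and write $y=y^{\cA_i}$. Some member of $\cA_i$ is above $e'$, so $y(\ell_e,\ell_e)>1-\delta$ for all $e\in E$. If $e$ is below $a^{\cA_i}_n$, then also $y(n,\ell_e)>1-\delta$. Summing over these $e$ we get
\[\sum_\ell w(\ell)y(n,\ell)\geq(1-\delta)\,m_n(a^{\cA_i}_n)=(1-\delta)\,y(n,n).\]
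Hence $\Delta_n(w,y)\leq2\delta<\varepsilon$.

In general, let $C=\{y_i:i<\omega\}$ and choose $w_j$ such that $\Delta_n(w_j,y_i)<2^{-j}$ for $i\leq j$. By \ref{mazur} some convex combination $\sum_j\lambda_j\Delta_n(w_j,\cdot)$ is smaller than $\varepsilon$ on $C$. By the convexity of $\Delta_n$, the distribution $w=\sum_j\lambda_jw_j$ is as required.
\end{proof}

Let $Y\subseteq\can$ be the preimage of $Z$ under a continuous map of $\can$ onto $[0,1]^{\omega\times\omega}$, and let $G\subseteq\bbS(Y)$ be generic over $\bV$. Work in $\bV[G]$. By \ref{addenv} and \ref{image} there is a $Z$--envelope $\langle K_k:k<\omega\rangle$. By \ref{step} and (E2) we may choose distributions $w_{k,n}$ (for $k,n<\omega$) such that
\begin{enumerate}
\item[$(*)_1$] $\Delta_n(w_{k,n},y)<2^{-k}$ for all $y\in K_k$.
\end{enumerate}
For $k_0,n_0<\omega$, the {\em $(k_0,n_0)$--chain\/} is the Markov chain $\langle\xi_k:k\geq k_0\rangle$ on $\omega$ in which $\xi_{k_0}=n_0$ and, given $\xi_k=n$, the next state $\xi_{k+1}$ has distribution $w_{k,n}$. Each path $\xi$ determines a filter
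\[H_\xi=\{a\in\bbA:\lim_{k\to\infty}m_{\xi_k}(a)=1\}.\]

\begin{claim}
\label{chain}
\begin{enumerate}
\item If $\cA\in\bV$ is a maximal antichain of $\bbA$, then for each of the chains, $H_\xi\cap\cA\neq\emptyset$ with probability one.
\item If $a\in\bbA^+$, then for one of the chains, $a\in H_\xi$ with positive probability.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the Claim]
(1)\quad Write $y=y^\cA$ and $a_n=a^\cA_n$. By (E1) there is $k^*$ such that $y\in K_k$ for all $k\geq k^*$. Consider the nonnegative random variables
\[\alpha_k=1-m_{\xi_k}(a_{\xi_k}),\qquad\beta_k=1-m_{\xi_{k+1}}(a_{\xi_k}).\]
Let $k\geq\max\{k_0,k^*\}$. Conditioning on $\xi_k$ and applying $(*)_1$ to the two summands of $\Delta$, we get
\begin{enumerate}
\item[$(*)_2$] $\Exp\alpha_{k+1}\leq2^{-k}$\quad and\quad $\Exp\beta_k\leq\Exp\alpha_k+2^{-k}$.
\end{enumerate}
If $a_{\xi_k}\neq a_{\xi_{k+1}}$, then these elements are disjoint, so their $m_{\xi_{k+1}}$--measures add up to at most $1$. This means that $\beta_k+\alpha_{k+1}\geq1$. Therefore
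\begin{enumerate}
\item[$(*)_3$] $\Pr(a_{\xi_k}\neq a_{\xi_{k+1}})\leq\Exp\alpha_k+2^{1-k}$.
\end{enumerate}
By $(*)_2$, $(*)_3$ and the Borel--Cantelli lemma, almost surely the sequence $\langle a_{\xi_k}:k\geq k_0\rangle$ is eventually constant. Also $\sum_k\Exp\alpha_k<\infty$, so almost surely $\alpha_k\to0$. Then the eventual value of $a_{\xi_k}$ belongs to $H_\xi\cap\cA$.
\medskip

\noindent (2)\quad Use the above for $\cA=\{a,-a\}\setminus\{{\bf 0}\}$. Take $k_0\geq\max\{k^*,4\}$ and $n_0$ such that $m_{n_0}(a)>\frac34$. Then $a_{n_0}=a$ and $\alpha_{k_0}<\frac14$. By $(*)_2$ and $(*)_3$, the probability that $a_{\xi_k}$ ever changes is at most
\[\frac14+\sum_{k\geq k_0}2^{-k}+\sum_{k\geq k_0}2^{1-k}=\frac14+6\cdot2^{-k_0}<1.\]
So with positive probability the eventual value is $a$, and $a\in H_\xi$.
\end{proof}

Still in $\bV[G]$, let $\nu$ be the joint law of independent paths $\xi^{k_0,n_0,i}$ (for $k_0,n_0,i<\omega$), where $\xi^{k_0,n_0,i}$ follows the $(k_0,n_0)$--chain. It is a Borel probability measure on a Polish space, so it is the image of $\mul$ under a Borel function $f$. By \ref{chain}, for every maximal antichain $\cA\in\bV$ and every $a\in\bbA^+$, the event
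\[\mbox{``all the filters $H_{\xi^{k_0,n_0,i}}$ meet $\cA$, and one of them contains $a$''}\]
has $\nu$--measure one. It is a Borel set coded in $\bV[G]$: the antichain $\cA$ is countable, since $\sum_n2^{-n-1}m_n$ is a strictly positive measure on $\bbA$. If $r$ is random over $\bV[G]$, then $f(r)$ belongs to all these events. So it gives countably many filters which are generic over $\bV$ and cover $\bbA^+$.
\end{proof}

\begin{corollary}
For every $\sigma$--centered forcing notion $\bbQ$ there is a sweet forcing notion $\bbP$ such that $\BA(\bbQ)$ embeds completely into $\BA(\bbP*\name{\mbR})$.
\end{corollary}

\begin{remark}
The random real cannot be omitted in \ref{main}(c), even for $\sigma$--centered algebras. Among $\aleph_1$ conditions of an iterably sweet forcing notion, infinitely many converge to one of them, and so infinitely many have a common upper bound. Hence such a forcing does not absorb the forcing adding a function $c:\omega_1\longrightarrow2$ by finite conditions, since $c$ is not constant on any infinite set from $\bV$.
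\end{remark}

\section{The Baire property and the inaccessible}
For definable filters the single forcing notion $\bqsc$ is sufficient, and the random real may be replaced by a bounded eventually different real. We prove this first, and then apply it to Raisonnier's filter. All filters on countable sets are assumed to be proper and to contain the cofinite sets.

\begin{definition}
Let $b:\omega\longrightarrow\omega\setminus2$.
\begin{enumerate}
\item A {\em $b$--selector\/} is a finite labelled tree $\tau$. Its terminal nodes are labelled by integers called {\em values}. Its other nodes are labelled by pairwise distinct integers called {\em coordinates}, and a node with coordinate $i$ has $b(i)$ immediate successors, numbered $0,\ldots,b(i)-1$.
\item For $e\in\prod_i b(i)$, $\tau(e)$ is the value reached by starting at the root and moving from each node with coordinate $i$ to its successor number $e(i)$.
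\item Let $A\subseteq\omega$. A terminal node is {\em $A$--good\/} if its value is in $A$. Any other node is $A$--good if all its immediate successors, with at most one exception, are $A$--good. The selector is $A$--good if its root is.
\end{enumerate}
\end{definition}

Note that the set of all $A$ for which a given selector is $A$--good is clopen.

\begin{lemma}
\label{selector}
Let $\cF$ be a filter on $\omega$, let $C\subseteq\cF$ be countable and compact, and let $j<\omega$. Then there is a $b$--selector with all labels at least $j$ which is $A$--good for every $A\in C$.
\end{lemma}

\begin{proof}
We use induction on $\rk(C)$, for all $j$ at once. If $C$ is finite, take a single node with a value $\geq j$ lying in all members of $C$. Otherwise let $D$ be the finite set of top points of $C$. Give the root the coordinate $j$, and choose the selectors $\tau_0,\ldots,\tau_{b(j)-1}$ to be placed above it one after another. Having chosen $\tau_s$ for $s<t$, let
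\[B_s=\{A\in C:\tau_s\mbox{ is not $A$--good}\}.\]
Inductively, these are closed sets disjoint from $D$. So $D\cup\bigcup_{s<t}B_s$ is a compact set of rank smaller than $\rk(C)$. Let $\tau_t$ be $A$--good for all its members $A$, with labels larger than all those used so far. The sets $B_s$ obtained in this way are pairwise disjoint, so the root is $A$--good for every $A\in C$.
\end{proof}

Recall that $e\in\baire$ is {\em eventually different over\/} a model $M$ if it agrees with each $x\in\baire\cap M$ at only finitely many places. A random real over $M$ gives such a function $e\in\prod_i2^{i+1}$.

\begin{proposition}
\label{diag}
Let $\cF\in\bV$ be a filter on $\omega$, let $b\in\bV$, and suppose that an extension $\bV'$ of $\bV$ contains an $\cF$--envelope. Then $\bV'$ contains a sequence $\bar\tau=\langle\tau_j:j<\omega\rangle$ of $b$--selectors with the following property. Whenever $e\in\prod_ib(i)$ is eventually different over $\bV[\bar\tau]$, the set $\{\tau_j(e):j<\omega\}$ is infinite and almost included in every member of $\cF$.
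\end{proposition}

\begin{proof}
Let $\langle K_j:j<\omega\rangle$ be the envelope. By \ref{selector} and (E2) we may choose selectors $\tau_j$ such that $\tau_j$ is $A$--good for all $A\in K_j$, and its labels exceed $j$ and all labels of the earlier selectors.

Let $A\in\cF$ and define $x\in\baire\cap\bV[\bar\tau]$ as follows. If $i$ is the coordinate of an $A$--good node of some $\tau_j$, and this node has an immediate successor which is not $A$--good, let $x(i)$ be the number of that successor. Otherwise let $x(i)=0$. For all large $j$, the selector $\tau_j$ is $A$--good by (E1), and $e(i)\neq x(i)$ for all its coordinates $i$. Then the path determined by $e$ passes through $A$--good nodes only, so $j<\tau_j(e)\in A$.
\end{proof}

In particular, by \ref{analytic}, the composition $\bqsc*\name{\mbR}$ adds an infinite pseudo-intersection to every analytic filter of the ground model.

From now on we work in ZF+DC. We consider two statements.
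\begin{enumerate}
\item[(Sc)] For every real $a$ there is a filter on $(\bqsc)^{\bL[a]}$ generic over $\bL[a]$.
\item[(Ed)] There is $b:\omega\longrightarrow\omega\setminus2$ such that for every real $a$ some $e\in\prod_ib(i)$ is eventually different over $\bL[a]$.
\end{enumerate}
Thus (Ed) holds if there is a random real over every $\bL[a]$.

\begin{definition}[Compare \cite{Ra84}]
For a real $a$, let $\cR_a$ be the family of all $A\subseteq\omega$ for which there are closed sets $R_n\subseteq\can$ (for $n<\omega$) such that $\can\cap\bL[a]\subseteq\bigcup_nR_n$ and
\[\min\{i:x(i)\neq y(i)\}\in A\quad\mbox{ whenever $x,y$ are distinct points of the same $R_n$.}\]
\end{definition}

\begin{lemma}
\label{rais}
Assume $\omega_1^{\bL[a]}=\omega_1$. Suppose that for every partition of $\omega$ into finite intervals, some member of $\cR_a$ is disjoint from infinitely many of the intervals. Then there is a $\Sig^1_3$ set without the Baire property, and there is a $\Sig^1_3$ set which is not Ramsey.
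\end{lemma}

\begin{proof}
This is well known. As $\can\cap\bL[a]$ is $\Sigma^1_2(a)$, the family $\cR_a$ is $\Sigma^1_3(a)$. It contains the cofinite sets, and it is closed under supersets and finite intersections (intersect the members of two covers). It contains no finite set, since then all $R_n$ would be finite, whereas $\can\cap\bL[a]$ is uncountable. So $\cR_a$ is a filter. By Talagrand \cite{Ta80a}, a filter has the Baire property only if for some interval partition each of its members meets almost all the intervals. Thus $\cR_a$ does not have the Baire property.

For $H=\{h_0<h_1<\ldots\}$ put $A(H)=\omega\setminus\bigcup_j[h_{2j},h_{2j+1})$. Applying the hypothesis to the partition determined by $H$, we find an infinite $H'\subseteq H$ with $A(H')\in\cR_a$. The set $A(H'\setminus\{\min H'\})$ is almost disjoint from $A(H')$, so it is not in $\cR_a$. Hence no infinite set is homogeneous for the $\Sig^1_3$ set $\{H:A(H)\in\cR_a\}$.
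\end{proof}

\begin{lemma}
\label{predict}
Assume {\rm (Sc)}. Let $a$ be a real, $b:\omega\longrightarrow\omega\setminus2$, and let $\bar I=\langle I_k:k<\omega\rangle$ be a partition of $\omega$ into intervals $I_k=[i_k,i_{k+1})$. Then there is a real $c$ such that, in any extension containing a function $e\in\prod_ib(i)$ eventually different over $\bL[c]$, some member of $\cR_a$ is disjoint from infinitely many $I_k$.
\end{lemma}

\begin{proof}
Let $M=\bL[a,b,\bar I]$. Let $\Pi$ be the countable set of all pairs $(k,\pi)$ with $k<\omega$ and $\pi:2^{i_k}\longrightarrow2^{I_k}$. For $x\in\can$ put
\[A_x=\{(k,\pi)\in\Pi:\pi(x\rest i_k)=x\rest I_k\}.\]
Finitely many distinct points have distinct restrictions to $i_k$ for all large $k$, so finite intersections of the sets $A_x$ are infinite. Hence, in $M$, these sets and the cofinite sets generate an analytic filter on $\Pi$. By (Sc) and \ref{analytic}, a generic extension of $M$ contains an envelope for this filter. Let $\bar\tau$ be given by \ref{diag}, with $M$ as the ground model, and let $c$ code $a,b,\bar I$ and $\bar\tau$.

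Let $e$ be as in the statement. We get an infinite subset of $\Pi$ almost included in $A_x$ for every $x\in\can\cap M$. For each $k$ there are only finitely many $\pi$. So there are an infinite set $B\subseteq\omega$ and functions $\pi_k$ (for $k\in B$) such that every $x\in\can\cap M$ satisfies $\pi_k(x\rest i_k)=x\rest I_k$ for almost all $k\in B$. For $j<\omega$ and $s\in2^{i_j}$ let
\[R_s=\big\{x\in[s]:(\forall k\in B\setminus j)\big(\pi_k(x\rest i_k)=x\rest I_k\big)\big\}.\]
These closed sets cover $\can\cap\bL[a]$. Two points of $R_s$ cannot differ for the first time in an interval $I_k$ with $k\in B$. Hence $\omega\setminus\bigcup_{k\in B}I_k\in\cR_a$.
\end{proof}

\begin{theorem}[ZF+DC]
\label{inacc}
Assume {\rm (Sc)}. Suppose that
\begin{enumerate}
\item[(i)] {\rm (Ed)} holds, or $\mul$ extends to a countably additive measure on all subsets of $\can$, and
\item[(ii)] all $\Sig^1_3$ sets have the Baire property, or all $\Sig^1_3$ sets are Ramsey.
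\end{enumerate}
Then $\omega_1$ is inaccessible in $\bL[a]$ for every real $a$.
\end{theorem}

\begin{proof}
Suppose not. Since $\omega_1$ is regular, it is a successor cardinal in some $\bL[a]$. Adding to $a$ a code for the preceding cardinal, we may assume that $\omega_1^{\bL[a]}=\omega_1$.

We first show that (Ed) holds in both cases of (i). Let $\mu$ be a total extension of $\mul$, and suppose that for some real $c$ there is no random real over $\bL[a,c]$. Then $\can$ is covered by a sequence $\langle N_\alpha:\alpha<\omega_1\rangle$ of Borel null sets. The image of $\mu$ under $x\mapsto\min\{\alpha:x\in N_\alpha\}$ is a countably additive probability measure on all subsets of $\omega_1$ which vanishes on points. In $\bL[a]$ choose injections $g_\beta:\beta\longrightarrow\omega$ for $\beta<\omega_1$, and form the Ulam matrix
\[U_{\alpha,n}=\{\beta>\alpha:g_\beta(\alpha)=n\}.\]
For each $\alpha$ some $U_{\alpha,n}$ has positive measure. So for some $n$ and $\varepsilon>0$, uncountably many of the pairwise disjoint sets $U_{\alpha,n}$ have measure greater than $\varepsilon$, which is impossible.

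Now let $b$ witness (Ed). By \ref{predict}, applied to every interval partition, the hypothesis of \ref{rais} is satisfied. This contradicts (ii).
\end{proof}

To see what the theorem says about sweet models, we need the following instance of the known constructions.

\begin{proposition}[See {\cite[\S7]{Sh:176}}, \cite{St85}, {\cite[\S4]{RoSh:672}}]
\label{model}
There is a ccc extension of $\bL$ in which {\rm (Sc)} holds and every set of reals definable from reals and ordinals has the Baire property.
\end{proposition}

\begin{proof}
A model of topological sweetness can be extended by amalgamations and by unions of countable chains of extensions \cite{St85}, and by compositions with iterably sweet forcing notions \cite[\S4.2]{RoSh:672}. So by \ref{swimsw} we may compose with $\bqsc$ at cofinally many stages of Shelah's construction of length $\omega_1$. Every real $a$ then lies in an intermediate model over which there is a $\bqsc$--generic filter $G$. Compatibility in $\bqsc$ is an arithmetical relation and the set of conditions is $\Pi^1_1$, so being a countable maximal antichain is a $\Pi^1_2$ property. By Shoenfield's theorem $G\cap\bL[a]$ is generic over $\bL[a]$.
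\end{proof}

\begin{corollary}
\label{equi}
The theory
\[\mbox{\rm ZF + DC + (Sc) + ``every set of reals has the Baire property''}\]
is equiconsistent with ZFC. Together with ``the Lebesgue measure has a countably additive extension to all sets of reals'' it is equiconsistent with ZFC + ``there is an inaccessible cardinal''.
\end{corollary}

\begin{proof}
For the first part take the sets constructible from the reals in the model of \ref{model}. The statement (Sc) holds there because a generic filter $G$ is determined by the real $T_G$: it consists of the conditions $p$ such that $T^p\subseteq T_G$ and the two trees agree at level $N^p$. In the second part, the lower bound is \ref{inacc}. The upper bound is given by Solovay's model \cite{So70}, where all sets are measurable and each $(\bqsc)^{\bL[a]}$ has only countably many subsets in $\bL[a]$.
\end{proof}

\begin{corollary}
\label{destroy}
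Suppose that $\bV$ satisfies ZFC, {\rm (Sc)} and $\omega_1^{\bL}=\omega_1$, and let $r$ be random over $\bV$. Then in $\bV[r]$ some $\Sig^1_3$ set does not have the Baire property. Consequently, if ZFC is consistent, then it is consistent that all projective sets have the Baire property and that this fails after adding one random real.
\end{corollary}

\begin{proof}
Let $\bar J\in\bV[r]$ be an interval partition. As $\mbR$ is $\baire$--bounding, there is an interval partition $\bar I\in\bV$ each interval of which includes an interval of $\bar J$. Apply \ref{predict} in $\bV$ to $a=0$, $b(i)=2^{i+1}$ and $\bar I$, to get a real $c\in\bV$. Since $r$ is random over $\bL[c]$, in $\bV[r]$ some member of $\cR_0$ is disjoint from infinitely many intervals of $\bar I$, and hence of $\bar J$. Now use \ref{rais} in $\bV[r]$. The last statement follows by \ref{model}.
\end{proof}

Our proofs use (Sc) in an essential way, and the following question remains open.

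\begin{problem}
\label{open}
Is an inaccessible cardinal needed for a model of ZF+DC in which every set of reals has the Baire property and the Lebesgue measure has a total extension? Is it needed for a model in which all $\Sig^1_3$ sets have the Baire property and there is a random real over every $\bL[a]$?
\end{problem}

\end{document}
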